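# The best Sobolev constant and sharp geometric conditions for Hardy's inequality at a boundary point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbatis, Filippas and Tertikas proved Hardy and Hardy–Sobolev inequalities with the boundary Hardy constant $n^2/4$ for domains with a large exterior ball. We determine the best Sobolev constant in these inequalities, for every order of logarithmic improvement. We replace the exterior ball by an integral condition on the areas of the spherical sections, which requires no regularity. Within a class of graph domains, this condition is also necessary. Finally, we find the optimal size of the exterior ball asymptotically as $n\to\infty$.

## 1. Introduction

Throughout, $n\ge3$, $2<p\le2^*=2n/(n-2)$, the set $\Omega\subset B_D\setminus\{0\}\subset\mathbb R^n$ is open, and $R\ge3D$. Put $X_1(t)=(1-\log t)^{-1}$ and $X_{i+1}=X_1\circ X_i$. These functions are always evaluated at $|x|/R$. For $m\ge0$ let
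$$
Q_m[u]=\int_\Omega|\nabla u|^2dx-\int_\Omega\Big(\frac{n^2}4+\frac14\sum_{i=1}^mX_1^2\cdots X_i^2\Big)\frac{u^2}{|x|^2}\,dx .
$$
We study, for $u\in C_c^\infty(\Omega)$ and $\lambda\ge0$, the inequalities
$$
Q_0[u]\ge0 \tag{H}
$$
and
$$
Q_m[u]+\lambda\int_\Omega u^2dx\ \ge\ K\Big(\int_\Omega |x|^{\frac{p(n-2)}2-n}(X_1\cdots X_{m+1})^{1+\frac p2}|u|^p\,dx\Big)^{2/p}. \tag{HS}
$$

### Previous results

Fall [6] proved (H) in a small neighbourhood of a smooth boundary point.

Barbatis, Filippas and Tertikas [3] assumed an exterior ball of radius $\rho$ at $0$. They proved (H) when $D/\rho$ is small, and showed that some smallness is necessary. For $D/\rho\le\sigma_n$ they proved (HS) with $p=2^*$, $\lambda=0$ and an unspecified $K=C_n>0$. For $m=0$ their proof gives $R=3D$ and $\sigma_n=1/(\sqrt{75}\,n^2)$; for $m\ge1$ they use a larger $R$. They also treated arbitrary $\rho$ with $\lambda>0$, and cones.

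The best quantitative result I know is due to Barbatis and Tertikas [4]. For $0\le t<n/2$, let $S^*_{n,p,t}$ be the best constant in
$$
\int_{\mathbb R^n_+}\Big(|\nabla u|^2-t(n-t)\frac{u^2}{|x|^2}\Big)dx\ge S^*_{n,p,t}\Big(\int_{\mathbb R^n_+}|x|^{\frac{p(n-2)}2-n}|u|^pdx\Big)^{2/p}.
$$
They obtain (HS) for $m=\lambda=0$ with the non-explicit constant $K=(n-2t)^{-1-2/p}S^*_{n,p,t}$, provided $\rho/D$ and $R/D$ are large enough. The best constant is known for an *interior* singularity [1, 4]. For a boundary singularity these works give only estimates.

### New results

Write $\mathbb S=S^{n-1}$, and let $\sigma$ be its normalized surface measure. Define
$$
\delta(r)=\sigma\{\omega:r\omega\in\Omega\}-\tfrac12,\qquad 
J=\int_0^D\delta_+(r)\,\log\frac Dr\,\Big(1+\log\frac Dr\Big)\frac{dr}r ,
$$
where $\delta_\pm=\max(\pm\delta,0)$. Set
$$
K_{n,p}=\beta_p\frac{A_2}{A_p^{2/p}},\qquad
\beta_p=\frac p8\Bigg(\frac{4\sqrt\pi\,\Gamma(\frac p{p-2})}{(p-2)\,\Gamma(\frac p{p-2}+\frac12)}\Bigg)^{1-\frac2p},
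$$
where
$$
A_p=\int_{\mathbb S}(\omega_n)_+^p\,d\omega=\frac{\pi^{(n-1)/2}\,\Gamma(\frac{p+1}2)}{\Gamma(\frac{n+p}2)}.
$$
For example, $K_{3,6}=\frac14(7\pi^4)^{1/3}$.

A *graph domain* is a set that, after a rotation, coincides near $0$ with $\{x_n>g(x')\}$. Here $g$ is Lipschitz, $g(0)=0$, and
$$\varepsilon(r):=\operatorname*{ess\,sup}_{|x'|<r}|\nabla g|\to0\quad\text{as } r\to0.$$
We call it *tame* if $\int_0(\varepsilon^2+\delta_-)\log^2r\,\frac{dr}r<\infty$. Every $C^{1,\alpha}$ domain with $0$ on its boundary is tame and has $J<\infty$.

**Theorem 1 (best constant).** The following hold for all $m\ge0$, $2<p\le2^*$ and $R\ge3D$.

(a) If $J\le\frac1{35(n-1)}$, then (HS) holds with $K=K_{n,p}$ and $\lambda=0$.

(b) If $J<\infty$, then (HS) holds with $K=K_{n,p}$ and some $\lambda$ independent of $m,p,R$.

(c) If $\Omega$ contains a tame graph domain, for instance a ball with $0$ on its boundary, then (HS) fails for every $K>K_{n,p}$ and every $\lambda$.

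**Theorem 2 (necessity).** Let $\Omega$ be a tame graph domain. Then (HS) holds with $m=0$ and $K=K_{n,p}$ for some $R$ and $\lambda$ if and only if $J<\infty$.

**Theorem 3 (sharp threshold for Hardy's inequality).**

(a) If $\delta(r)\le\dfrac1{8n\log^2(D/r)}$ on $(0,D)$, then (H) holds.

(b) Let $\Omega$ be a graph domain with $\varepsilon(r)=o(1/|\log r|)$ and $\liminf_{r\to0}\delta(r)\log^2r>\frac1{8n}$. Then (H) fails on $\Omega\cap B_r$ for every $r>0$.

Let $j=2.4048\ldots$ be the first zero of the Bessel function $J_0$, and put $b_n=|S^{n-2}|/|S^{n-1}|$. Let $\tau_n^*$ be the supremum of those $\tau$ such that (H) holds for every domain with an exterior ball at $0$ of radius $\rho\ge D/\tau$. This is the optimal constant in [3, Theorem 1].

**Theorem 4 (exterior balls).** Suppose $\Omega$ has an exterior ball of radius $\rho$ at $0$.

(a) If $D/\rho\le\frac1{21}(n-1)^{-3/2}$, then Theorem 1(a) applies.

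(b) If $D/\rho\le j^2/(4nb_n)$, then (H) holds. If this inequality is strict, then (HS) holds with $m=\lambda=0$ and $K=K_{n,p}$ for all large $R$.

(c) For large $n$,
$$\frac{j^2}{4nb_n}\le\tau_n^*\le\frac{j^2}{4nb_n}\Big(1+\frac6n\Big).$$
In particular, $n^{3/2}\tau_n^*\to j^2\sqrt{2\pi}/4$.

We have $\frac1{21}(n-1)^{-3/2}>1/(\sqrt{75}\,n^2)$ for every $n\ge3$. Thus [3, Theorem 2] holds with the same weight, for a larger class of domains, and with the best constant. Section 7 gives the best constant for cones and shows that $K_{n,p}$ is strictly larger than all the boundary constants of [4]. The numbers $1/35$ and $1/21$ are not claimed to be optimal.

**Method.** As in the treatment of cones in [3], we separate the first angular mode. Two further points let us keep the exact constant. The first is a stability estimate for caps larger than a hemisphere (Lemma 1). The second is that both the geometric error and the remaining modes can be paid for by an additive shift in the logarithmic weight, with no multiplicative loss (Lemmas 2–4).

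## 2. Preliminaries

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\sigma)$. The norm $\|\cdot\|_p$ is taken with respect to $d\sigma$, $ds$ or $ds\,d\sigma$, according to the variables involved. Put
$$
\mu=n-1,\quad z=\omega_n,\quad \phi=\sqrt{2n}\,z_+,\quad a=1+\frac2p\ge\frac43,\quad k=\frac{\beta_p}{\|\phi\|_p^2},
$$
$$
E(v)=\|\nabla_\omega v\|^2-\mu\|v\|^2,\qquad \|v\|_*^2=\|\nabla_\omega v\|^2+\mu\|v\|^2 .
$$
Then $\|\phi\|=1$, and $\phi$ is the first Dirichlet eigenfunction of the upper hemisphere. Its eigenvalue is $\mu$, and the next eigenvalue is $2n$.

The variable $z$ has density $b_n(1-z^2)^{(n-3)/2}$. We have $b_3=1/2$, $b_4=2/\pi$ and $b_{n+2}=\frac n{n-1}b_n$. Hence $b_n^2/(n-1)$ increases along each parity class, and it tends to $1/(2\pi)$ by Stirling's formula. Therefore
$$
\mu/8\le b_n^2\le\mu/(2\pi). \tag{1}
$$

**Cylindrical variables.** Put $r=|x|=De^{-s}$ and $u=r^{-(n-2)/2}v(s,\omega)$. Define
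$$
T=1+\log(R/D),\quad L_1=T+s,\quad L_{i+1}=1+\log L_i,
$$
$$
P_0=1,\quad P_i=L_1\cdots L_i,\quad V=\frac14\sum_{i=1}^mP_i^{-2}.
$$
Then $X_i=1/L_i$, and (HS) with $K=K_{n,p}$ becomes
$$
\mathcal Q[v]:=\int_0^\infty\Big(\|v_s\|^2+E(v)+(\lambda r^2-V)\|v\|^2\Big)ds\ \ge\ k\,\|P_{m+1}^{-a/2}v\|_p^2 . \tag{2}
$$
Unless stated otherwise, test functions are Lipschitz and compactly supported in $s>0$. We use four classical results.

**Symmetrization** [2, Chapter 7]. Rearrange $|v(s,\cdot)|$, for each $s$, into a nondecreasing function of $z$. This preserves Lipschitz continuity and the distribution function of each slice. It increases neither $\int\|v_s\|^2ds$ nor $\int\|\nabla_\omega v\|^2ds$. In proving (2) or (H), we may therefore assume
$$
v\ge0,\qquad v\text{ is a nondecreasing function of }z,\qquad\sigma\{v(s,\cdot)>0\}\le\tfrac12+\delta_+ . \tag{3}
$$

**Bliss's inequality** [5]. We have
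$$
\int_0^\infty F'^2\,d\xi\ge\beta_p\|\xi^{-a/2}F\|_p^2. \tag{4}
$$
The constant is sharp. Equality holds for the finite-energy function $U(\xi)=\xi(1+\xi^{(p-2)/2})^{-2/(p-2)}$.

**Sobolev's inequality** [9], in cylindrical variables:
$$
\int\Big(\|h_s\|^2+\|\nabla_\omega h\|^2+\tfrac{(n-2)^2}4\|h\|^2\Big)ds\ge\tfrac{n(n-2)}4\,b_{n+1}^{-2/n}\,\|h\|_{2^*}^2. \tag{5}
$$

**The Friedland–Hayman bound** [8]. Write the first Dirichlet eigenvalue of a cap of measure $\theta\in[\frac14,1)$ as $\alpha(\alpha+n-2)$, with $\alpha>0$. Then $\alpha\ge2(1-\theta)$. Consequently (3) implies
$$
E(v)\ge-2n\,\delta_+\|v\|^2, \tag{6}
$$
the case $\delta_+=\frac12$ being trivial. This bound is used only for Theorems 3 and 4.

## 3. Four lemmas

Let $\Pi v=v-\langle v,\phi\rangle\phi$ and $\gamma=\frac{n+1}{5n+1}$.

**Lemma 1.** Let $v\ge0$ be Lipschitz on $\mathbb S$ and a nondecreasing function of $z$. Suppose $\sigma\{v>0\}\le\frac12+d$, where $0\le d\le\frac12$. Then
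$$
E(v)\ge\gamma\|\Pi v\|_*^2-14\mu d\,\|v\|^2 .
$$

*Proof.* Let $\ell$ be the value of $v$ on the equator. Set
$$v_1=(v-\ell)_+,\quad v_2=\min(v,\ell),\quad Y=\|\nabla v_2\|,\quad Z=\|v_2\|.$$
The gradients of $v_1$ and $v_2$ are supported in opposite hemispheres. Expanding $\|v_1\|^2=\|v-v_2\|^2$ gives
$$
E(v)=E(v_1)+Y^2+\mu Z^2-2\mu\langle v,v_2\rangle. \tag{7}
$$

We claim that
$$
(1-2d)\,\ell\le\sqrt d\,Y/b_n. \tag{8}
$$
We may assume $d<\frac12$. Let $\vartheta$ be the latitude, and choose $\alpha\ge0$ with $\sigma\{-\alpha<\vartheta<0\}=d$. Then $v=0$ at $\vartheta=-\alpha$. Since $\cos(\alpha+t)\le\cos\alpha\cos t$,
$$
\tfrac12-d=b_n\int_0^{\pi/2-\alpha}\cos^{n-2}(\alpha+t)\,dt\le\tfrac12\cos^{n-2}\alpha .
$$
So the density $b_n\cos^{n-2}\vartheta$ is at least $b_n(1-2d)$ on $(-\alpha,0)$. Hence
$$b_n(1-2d)\,\ell\le\int_{\{-\alpha<\vartheta<0\}}|\nabla v_2|\,d\sigma\le\sqrt d\,Y,$$
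which is (8).

Now $Z\le\ell\sqrt{(1+2d)/2}$ and $(1-3d)\sqrt{1+2d}\le1-2d$. By (8) and (1), $(1-3d)Z\le2\sqrt{d/\mu}\,Y$. Since $Z\le\|v\|$, we get $Z\le2\sqrt{d/\mu}\,Y+3d\|v\|$. Therefore
$$
2\mu\langle v,v_2\rangle\le4\sqrt{\mu d}\,Y\|v\|+6\mu d\|v\|^2\le\tfrac12Y^2+14\mu d\|v\|^2 .
$$

The function $v_1$ lies in $H_0^1$ of the upper hemisphere. The spectral gap gives
$$E(v_1)=E(\Pi v_1)\ge\frac{2n-\mu}{2n+\mu}\|\Pi v_1\|_*^2.$$
Since $\nabla v_2\cdot\nabla\phi=0$ and $\|\nabla\phi\|^2=\mu$, we also have $\|\Pi v_2\|_*^2=Y^2+\mu Z^2$. Thus (7) yields
$$
E(v)+14\mu d\|v\|^2\ge\frac{n+1}{3n-1}\|\Pi v_1\|_*^2+\frac12\|\Pi v_2\|_*^2\ge\Big(\frac{3n-1}{n+1}+2\Big)^{-1}\|\Pi v\|_*^2 .
$$
The last constant equals $\gamma$. ∎

**Lemma 2.** Let $q\ge0$ be locally bounded on $(0,\infty)$, with $\int\xi^2q\,d\xi\le M$. Suppose $\int qF^2\le N\int F'^2$ for all test functions $F$, where $N<1$. Then
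$$
\int_0^\infty(F'^2-qF^2)\,d\xi\ge\beta_p\Big\|\Big(\xi+\frac M{1-N}\Big)^{-a/2}F\Big\|_p^2 .
$$

*Proof.* Restricting $q$ to the support of the given $F$, we may assume that $q$ is bounded and compactly supported. By cutting off, the bound with constant $N$ extends to Lipschitz functions that vanish at $0$ and are constant near infinity.

Let $y''+qy=0$, with $y=1$ near infinity. If $y(\xi_0)=0$ for some $\xi_0\ge0$, then $\int_{\xi_0}^\infty qy^2=\int_{\xi_0}^\infty y'^2>0$, contradicting $N<1$. So $y>0$ on $[0,\infty)$.

Put $\zeta(\xi)=\int_0^\xi y^{-2}$ and $F=y\,\Phi(\zeta)$. By (4),
$$
\int(F'^2-qF^2)\,d\xi=\int\Phi'^2d\zeta\ge\beta_p\Big(\int(y^2\zeta)^{-1-p/2}|F|^p\,d\xi\Big)^{2/p}.
$$

It remains to bound $y^2\zeta$. Fix $\xi$ and put
$$H(t)=y(\xi)y(t)\zeta(\min(t,\xi)),\qquad H_0(t)=\min(t,\xi),\qquad w=H-H_0.$$
Both $H'$ and $H_0'$ jump by $-1$ at $\xi$. So $-w''=qH$, $w(0)=0$, and $w$ is constant near infinity. Writing $|\cdot|_q$ for the norm of $L^2(q\,dt)$,
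$$
|w|_q^2\le N\int w'^2=N\int qHw\le N|H|_q|w|_q .
$$
Hence $|H|_q\le|H_0|_q/(1-N)$. Since $|H_0|_q^2\le M$,
$$
y(\xi)^2\zeta(\xi)-\xi=w(\xi)=\int H_0'w'=\int qH_0H\le\frac M{1-N}.\qquad∎
$$

We now use the iterated logarithmic substitution of [7]. Put $\xi_i=L_{i+1}(s)-L_{i+1}(0)$, so that $\xi_0=s$ and $\xi_i'=1/P_i$. If $f=L^{1/2}F(\log L)$, then $\int(f_L^2-f^2/(4L^2))\,dL=\int F'^2$. Applying this $m$ times gives
$$
\int(f'^2-Vf^2)\,ds=\int F'^2d\xi\qquad\text{for }f=P_m^{1/2}F(\xi_m). \tag{9}
$$

We need three bounds that are uniform in $m$:
$$
V\le\tfrac14,\qquad P_m\xi_m\le s(1+s),\qquad P_m\xi_m^2\le s^2/P_m(0). \tag{10}
$$
To prove them, regard $\eta_m=P_m'/P_m=\sum_{i=1}^mP_i^{-1}$ as a function of $L=L_1>1$. Then $\eta_0=0$ and
$$\eta_m(L)=\frac{1+\eta_{m-1}(1+\log L)}L.$$
Induction, using $\log L\ge2(L-1)/(L+1)$, gives $\eta_m\le2/(L-1)$. As $T\ge2$, we obtain $\eta_m\le2/(1+s)$. Hence $V\le\eta_m/(4L_1)\le\frac14$, and
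$$P_m\xi_m=\int_0^s\frac{P_m(s)}{P_m(t)}\,dt\le\int_0^s\frac{(1+s)^2}{(1+t)^2}\,dt=s(1+s).$$
Finally, $x\log^2x\le(x-1)^2$ with $x=L_i/L_i(0)$ gives $L_i\xi_i^2\le\xi_{i-1}^2/L_i(0)$. Iterating proves the third bound.

**Lemma 3.** Let $q\ge0$ be bounded, with $\int_0^\infty s(1+s)q\,ds\le\frac25$. Put $I[f]=\int(f'^2-(V+q)f^2)\,ds$. Then
$$
I[f]\ge\tfrac35\int(f'^2-Vf^2)\,ds\ge0 . \tag{11}
$$
Moreover, there is a positive function $G$ such that, for all $f$,
$$
I[f]\ge\beta_p\|G^{-a/2}f\|_p^2,\qquad\text{and}\qquad G^a+\tfrac94\le P_{m+1}^a . \tag{12}
$$

*Proof.* Under (9), the potential $q$ becomes $\tilde q=qP_m^2$. By (10),
$$
N:=\int\xi\tilde q\,d\xi=\int qP_m\xi_m\,ds\le\frac25,\qquad 
M:=\int\xi^2\tilde q\,d\xi=\int qP_m\xi_m^2\,ds\le\frac2{5P_m(0)} .
$$
Since $F(\xi)^2\le\xi\int F'^2$, we have $\int\tilde qF^2\le N\int F'^2$. This proves (11).

Lemma 2 gives the first part of (12) with $G=P_m(\xi_m+c)$, where $c=M/(1-N)\le\frac23$. Now $P_{m+1}=P_m(\xi_m+L_{m+1}(0))$ and $c<L_{m+1}(0)$. Since $x^a$ is convex and $P_m$ is nondecreasing,
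$$
P_{m+1}^a-G^a\ge P_{m+1}(0)^a-(cP_m(0))^a . \tag{13}
$$

If $m=0$, then $M+N\le\frac25$, so $c\le\frac25$. The right side of (13) is then at least $(1+\log3)^{4/3}-\frac25>\frac83-\frac25>\frac94$.

If $m\ge1$, then $cP_m(0)\le\frac23$ and $P_{m+1}(0)\ge2(1+\log2)>3$. The right side exceeds $\frac73>\frac94$. ∎

**Lemma 4.** Let $v=f(s)\phi+h$ and $\Lambda>0$. If positive functions $G(s)$ and $W(s)$ satisfy $W^a\ge G^a+k/\Lambda$, then
$$
k\|W^{-a/2}v\|_p^2\le\beta_p\|G^{-a/2}f\|_p^2+\Lambda\|h\|_p^2 .
$$

*Proof.* By Cauchy–Schwarz, pointwise,
$$\frac{v^2}{W^a}\le\frac{(f\phi+h)^2}{G^a+k/\Lambda}\le\frac{f^2\phi^2}{G^a}+\frac\Lambda k\,h^2.$$
Take $L^{p/2}$ norms and use $k\|\phi\|_p^2=\beta_p$. ∎

## 4. Proof of Theorem 1(a), (b)

Put $q=(14\mu\delta_+-\lambda r^2)_+$. In case (a), with $\lambda=0$, we have $\int s(1+s)q\,ds=14\mu J\le\frac25$. In case (b), this integral is at most $\frac25$ for large $\lambda$, by dominated convergence. So Lemma 3 applies.

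Assume (3), and write $f=\langle v,\phi\rangle$ and $h=\Pi v$. Then $\|v\|^2=f^2+\|h\|^2$ and $\|v_s\|^2=f'^2+\|h_s\|^2$. Lemma 1 gives
$$
\mathcal Q[v]\ge I[f]+\int_{\mathbb S}I[h(\cdot,\omega)]\,d\sigma+\gamma\int\|h\|_*^2\,ds .
$$
Using (11), $\gamma\le\frac35$ and $V\le1$, we get
$$
\mathcal Q[v]\ge I[f]+\gamma\,\mathcal E[h],\qquad 
\mathcal E[h]=\int\big(\|h_s\|^2+\|\nabla_\omega h\|^2+(n-2)\|h\|^2\big)ds . \tag{14}
$$

We claim there is $\Lambda$ with
$$
\gamma\,\mathcal E[h]\ge\Lambda\|h\|_p^2\qquad\text{and}\qquad k/\Lambda\le\tfrac94 . \tag{15}
$$
We use two facts. By Hölder's inequality, $\|h\|_p\le\max(\|h\|_2,\|h\|_{2^*})$. Testing (4) with $\min(\xi,1)$ gives $\beta_p\le(p/4)^{2/p}$.

*Case $n\ge4$.* By (1), $b_{n+1}^{2/n}\le(n/2\pi)^{1/n}\le e^{1/(2\pi e)}<\frac65$. So (5) gives
$$\mathcal E[h]\ge\tfrac56\min\big(\tfrac{n(n-2)}4,\,n\big)\|h\|_{2^*}^2\ge\tfrac53\|h\|_{2^*}^2.$$
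Also $\mathcal E[h]\ge2\|h\|_2^2$ and $\gamma\ge\frac15$, so we may take $\Lambda=\frac13$. The support of $\phi$ has measure $\frac12$, so $\|\phi\|_p^{-2}\le2^{-1+2/p}$. Thus
$$k\le\tfrac12(p/2)^{2/p}\le\tfrac12e^{1/e}<\tfrac34.$$

*Case $n=3$.* The constant in (5) is $\frac34(\pi/2)^{2/3}>1$, and $\gamma=\frac14$. So we may take $\Lambda=\frac14$. Here $\|\phi\|_p^2=6(2p+2)^{-2/p}$. With $x=p/2\ge1$, this gives $k\le\frac16(x(2x+1))^{1/x}$. By concavity, and since $\log6>\frac74$,
$$\log(x(2x+1))\le\log6+\tfrac76(x-\tfrac32)\le(\log6-\tfrac7{12})\,x.$$
Hence $k\le e^{-7/12}<\frac9{16}$.

This proves (15). By (14), (12), (15) and Lemma 4,
$$
\mathcal Q[v]\ge\beta_p\|G^{-a/2}f\|_p^2+\Lambda\|h\|_p^2\ge k\|P_{m+1}^{-a/2}v\|_p^2 .
$$
This is (2). ∎

## 5. Sharpness and necessity

For a locally Lipschitz function $\chi(s,\omega)$ with $|\chi|<1$, put $\Psi=(z+\chi)_+$ and $\psi=\Psi/\|\Psi\|$. Since $-\Delta_{\mathbb S}z=\mu z$,
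$$
E(\Psi)=\int_{\mathbb S}(\nabla\Psi\cdot\nabla\chi-\mu\Psi\chi)\,d\sigma . \tag{16}
$$
Since $\|\psi\|=1$, we have $\langle\psi,\psi_s\rangle=0$ and $\|\psi_s\|\le\|\Psi_s\|/\|\Psi\|$. Therefore
$$
\mathcal Q[f\psi]\le\int\Big(f'^2+\Big[\lambda r^2-V+\frac{E(\Psi)+\|\Psi_s\|^2}{\|\Psi\|^2}\Big]f^2\Big)ds . \tag{17}
$$
In each application, $f\psi$ corresponds to a Lipschitz function $u$ that vanishes outside $\Omega$ and near $0$. Such a function is admissible by approximation in $H^1_0$.

**Lemma 5.** For a graph domain there are $s_0$, $C$ and $\psi$, with $\|\psi(s,\cdot)\|_p=\|\phi\|_p+O(\varepsilon)$, such that for every $f$ supported in $(s_0,\infty)$ the function $f\psi$ is admissible and
$$
\mathcal Q[f\psi]\le\int\big(f'^2-Vf^2-\hat qf^2\big)ds,\qquad \hat q=2n\delta-C\varepsilon^2-\lambda r^2 .
$$

*Proof.* Take $\chi=-g(r\omega')/r$. For large $s$, the section of the domain is $\{\Psi>0\}$. Moreover $|\chi|\le\varepsilon$, $|\nabla_\omega\chi|\le\varepsilon$ and $|\chi_s|\le2\varepsilon$.

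The sets $\{\Psi>0\}$ and $\{z>0\}$ differ only within the band $|z|\le\varepsilon$. Hence $\|\Psi-z_+\|_\infty\le\varepsilon$ and $\|\nabla\Psi-\nabla z_+\|_1=O(\varepsilon)$. Let $\bar\chi$ be the mean of $\chi$ over the equator. By (16) and Green's formula,
$$
E(\Psi)=\int_{\{z>0\}}(\nabla z\cdot\nabla\chi-\mu z\chi)\,d\sigma+O(\varepsilon^2)=-b_n\bar\chi+O(\varepsilon^2).
$$

Along each meridian, $\chi$ varies by $O(\varepsilon^2)$ within the band. So
$$
\delta=b_n\bar\chi+O(\varepsilon^2). \tag{18}
$$
Finally, $\|\Psi\|^2=\frac1{2n}+O(\varepsilon)$ and $\|\Psi_s\|^2=O(\varepsilon^2)$. Now apply (17). ∎

**Proof of Theorem 1(c).** We may assume that $\Omega$ itself is a tame graph domain. Then $\int_{s_0}^\infty s(1+s)\hat q_-\,ds<\infty$.

For $F\in C_c^\infty(0,\infty)$ put $f_L=(LP_m)^{1/2}F(\xi_m/L)$. As $L\to\infty$, the supports move to infinity. By (10), $f_L^2\le s(1+s)\int F'^2$. Lemma 5 and (9) therefore give
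$$\limsup_{L\to\infty}\mathcal Q[f_L\psi]\le\int F'^2.$$
On the other hand,
$$
\int P_{m+1}^{-1-p/2}|f_L|^p\,ds=\int\Big(\xi+\frac{L_{m+1}(0)}L\Big)^{-1-p/2}|F|^p\,d\xi .
$$
Thus $\|P_{m+1}^{-a/2}f_L\psi\|_p\to\|\phi\|_p\|\xi^{-a/2}F\|_p$. Since (4) is sharp, the constant $k$ in (2) cannot be increased. ∎

**Proof of Theorem 2.** Sufficiency is Theorem 1(b). Conversely, suppose (2) holds with $m=0$.

The function $\varepsilon$ is nonincreasing in $s$ and $\int^\infty\varepsilon^2s^2ds<\infty$. Hence $\varepsilon=O(s^{-3/2})$. After increasing $s_0$, we therefore have
$$(T+s)^{-1-p/2}\|\psi(s,\cdot)\|_p^p\ge(T+1+s)^{-1-p/2}\|\phi\|_p^p\qquad(s>s_0).$$
Put $t=s-s_0$ and $T'=T+1+s_0$. By Lemma 5,
$$
\int_0^\infty(f'^2-\hat qf^2)\,dt\ge\beta_p\Big(\int_0^\infty(T'+t)^{-1-p/2}|f|^p\,dt\Big)^{2/p}. \tag{19}
$$

Tameness gives $\int(1+t^2)\hat q_-\,dt<\infty$. By cutting off and using monotone convergence, (19) extends to $f=L^{1/2}U(t/L)$, where $U$ is the extremal of (4). For this $f$, we have $\int f'^2=\int U'^2$, and the integral on the right of (19) equals
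$$
\int\Big(\xi+\frac{T'}L\Big)^{-1-\frac p2}U^p\,d\xi\ \ge\ \int\xi^{-1-\frac p2}U^p\,d\xi-\Big(1+\frac p2\Big)\frac{T'}L\int\xi^{-2-\frac p2}U^p\,d\xi .
$$
The last integral is finite, because $U\le\min(\xi,1)$ and $p>2$.

Since $U$ gives equality in (4), it follows that $\int\hat qf^2\,dt\le C/L$ for large $L$. Equivalently,
$$\int\hat q(t)\,\big(L\,U(t/L)\big)^2dt\le C.$$
As $L\to\infty$, $L\,U(t/L)$ increases to $t$. Hence $\int t^2\hat q_+\le C+\int t^2\hat q_-<\infty$. Since $2n\delta_+\le\hat q_++C\varepsilon^2+\lambda r^2$, we conclude that $J<\infty$. ∎

## 6. Proofs of Theorems 3 and 4

In this section $\mathcal Q$ is taken with $m=\lambda=0$. Assume (3) and put $w(s)=\|v(s,\cdot)\|$. Then $|w'|\le\|v_s\|$, and (6) gives the Carleman-type estimate
$$
\mathcal Q[v]\ge\int_0^\infty(w'^2-2n\delta_+w^2)\,ds . \tag{20}
$$

**Proof of Theorem 3.** In (a), $2n\delta_+\le1/(4s^2)$. So (20) is nonnegative by the one-dimensional Hardy inequality.

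In (b), Lemma 5 applies with $\hat q\ge c/s^2$ for large $s$, for some $c>\frac14$. The constant $\frac14$ is sharp on every half-line $(s_1,\infty)$. Hence $\mathcal Q[f\psi]<0$ for some $f$ supported there. ∎

**Example.** Let $g(x')=-A|x'|\,\big|\log|x'|\big|^{-\nu}$ near $0$, with $A>0$ and $\nu>\frac32$. This $C^1$ domain is tame and has no exterior ball at $0$. By (18), $\delta(r)\sim b_nA|\log r|^{-\nu}$. Theorems 2 and 3 give the following.

- (H) holds near $0$ if $\nu>2$, and fails if $\nu<2$.
- For $\nu=2$, (H) holds near $0$ if $A<1/(8nb_n)$, and fails if $A>1/(8nb_n)$.
- (HS) with $m=0$ and $K=K_{n,p}$ holds for some $\lambda$ if and only if $\nu>3$.

**Proof of Theorem 4.** Let the exterior ball be $B_\rho(-\rho e_n)$, and put $\tau=D/\rho$. On $\Omega$ we have $z>-r/(2\rho)$. The density of $z$ is at most $b_n$, so
$$
\delta_+\le\tfrac12b_n\tau e^{-s}. \tag{21}
$$

(a) By (21) and (1),
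$$J\le\frac32b_n\tau\le\frac1{14\sqrt{2\pi}\,\mu}<\frac1{35\mu}.$$

(b) We use the inequality
$$
\int_0^\infty w'^2\,ds\ge\frac{j^2}4\int_0^\infty e^{-s}w^2\,ds . \tag{22}
$$
Under the substitution $\varrho=e^{-s/2}$, this is the Poincaré inequality for radial functions on the unit disc. Its constant is sharp, since a point in the plane has zero capacity. Inequalities (20)–(22) give (H) when $nb_n\tau\le j^2/4$.

Now suppose $nb_n\tau<j^2/4$, and write $v=f\phi+h$ as in Section 4. A convex combination of (6) and Lemma 1 gives
$$E(v)\ge\theta\gamma\|h\|_*^2-q\|v\|^2,\qquad q=\big(2n(1-\theta)+14\mu\theta\big)\delta_+.$$
For small $\theta>0$, (21) and (22) show that $q$ satisfies the hypotheses of Lemma 2. Put $c=M/(1-N)$. Then, for some $\Lambda>0$,
$$
\begin{aligned}
\mathcal Q[v]&\ge\int(f'^2-qf^2)\,ds+\int\big((1-N)\|h_s\|^2+\theta\gamma\|h\|_*^2\big)ds\\
&\ge\beta_p\|(s+c)^{-a/2}f\|_p^2+\Lambda\|h\|_p^2 .
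\end{aligned}
$$
Lemma 4 gives (2) as soon as $T^a\ge c^a+k/\Lambda$.

(c) The lower bound follows from (b). For the upper bound, take $\Omega=B_D\setminus\overline{B_\rho(-\rho e_n)}$ with $\tau<2$, and $\chi=\frac\tau2e^{-s}$. Since $\int z_+\,d\sigma=b_n/\mu$, (16) gives $E(\Psi)\le-b_n\chi$. Also
$$
\|\Psi_s\|\le\chi,\qquad\frac1{2n}\le\|\Psi\|^2\le\frac1{2n}\big(1+\tau\sqrt{n/2}\big)^2 .
$$
By (17),
$$
\mathcal Q[f\psi]\le\int(f'^2-\kappa e^{-s}f^2)\,ds,\qquad\kappa=\frac{nb_n\tau}{(1+\tau\sqrt{n/2})^2}-\frac{n\tau^2}2 .
$$
Since (22) is sharp, (H) fails if $\kappa>j^2/4$.

Take $\tau=\frac{j^2}{4nb_n}(1+\frac6n)$. As $b_n\sim\sqrt{n/(2\pi)}$,
$$
\kappa=\frac{j^2}4\Big(1+\frac{6-j^2\sqrt\pi/2+o(1)}n\Big).
$$
Since $j^2\sqrt\pi/2<5.2$, we have $\kappa>j^2/4$ for large $n$. ∎

## 7. Cones, and comparison with earlier constants

For cones, [3, Theorems 5 and 6] show that the Sobolev constant is positive and bound it from above. We can identify it when $R/D$ is large.

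**Theorem 5.** Let $\Sigma\subset\mathbb S$ be a Lipschitz domain, with first Dirichlet eigenvalue $\mu_1$ and eigenfunction $\phi_1>0$. Let $\Omega=\{r\omega:0<r<D,\ \omega\in\Sigma\}$, and replace $n^2/4$ in $Q_m$ by $(n-2)^2/4+\mu_1$. There is $C(n,\Sigma)$ such that, for $R\ge C(n,\Sigma)D$ and all $m$ and $p$, the best constant in (HS) with $\lambda=0$ is
$$
\beta_p\,\frac{\int_\Sigma\phi_1^2\,d\omega}{\big(\int_\Sigma\phi_1^p\,d\omega\big)^{2/p}} .
$$

*Proof.* Normalize $\|\phi_1\|=1$, and replace $\phi,\mu$ by $\phi_1,\mu_1$ in the definitions of $k$, $E$ and $\Pi$. Without symmetrizing, write $v=f\phi_1+h$ with $h=\Pi v$. If $\mu_2$ is the second eigenvalue, then
$$E(v)=E(h)\ge\frac{\mu_2-\mu_1}{\mu_2+1}\big(\|\nabla_\omega h\|^2+\|h\|^2\big).$$
Argue as for (14), with $q=0$, using (4), (5), (9) and $V\le\frac14$. This gives
$$\mathcal Q[v]\ge\beta_p\|(P_m\xi_m)^{-a/2}f\|_p^2+\Lambda\|h\|_p^2$$
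with $\Lambda=\Lambda(n,\Sigma)>0$.

By (13) with $c=0$, we have $P_{m+1}^a-(P_m\xi_m)^a\ge T$. Also $k\le\beta_p\le2$. So Lemma 4 proves the inequality once $T\ge2/\Lambda$. Sharpness follows as in Theorem 1(c), with $\psi=\phi_1$. ∎

**Comparison with [4].** For every $t\in[0,n/2)$,
$$(n-2t)^{-1-2/p}S^*_{n,p,t}<K_{n,p}.$$
Indeed, on products $v=f(s)\phi(\omega)$ with $s\in\mathbb R$, the form defining $S^*_{n,p,t}$ equals $|\mathbb S|\int(f'^2+\frac14(n-2t)^2f^2)\,ds$. Substitute $\xi=e^{(n-2t)s}$ and $F=\xi^{1/2}f$ in (4). This shows that the infimum of the quotient over such products is attained and equals $(n-2t)^{1+2/p}K_{n,p}$.

If this value were $S^*_{n,p,t}$, the minimizing product would solve the Euler–Lagrange equation on $\mathbb R\times\{z>0\}$. That would force $\phi^{p-2}$ to be constant on the hemisphere, which is false.
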